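\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb,amsbsy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
\Large\bf Affine Point Processes: Uniform Tail Expansions\\ and Their Limits of Validity
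\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $V(t)$ be the sum of the marks of an affine point process up to time $t$. Gao and Zhu [arXiv:1903.06371] expanded $\PP(V(t)\ge Rt)$ in powers of $1/t$ for fixed $R$. Under irreducibility and steepness conditions, we prove that the expansion holds uniformly for $R=o(t)$ and that this range is optimal. We then find the exact asymptotics for all $R=o(t^2)$: the leading term has to be multiplied by an explicit function of $R/t$, which depends on the model through two constants only. For non-lattice marks we give a necessary and sufficient condition for the expansion to hold to all orders. In particular, the non-lattice expansion of Gao and Zhu needs an additional hypothesis.
\end{abstract}

\section{Introduction}

An affine point process \cite{Errais} is a marked point process whose intensities depend affinely on a jump diffusion, which in turn jumps at each event. This feedback makes the events cluster. The class contains compound Poisson processes, Cox processes with square-root intensities and Markovian Hawkes processes \cite{Hawkes}. In credit risk the sum $V(t)$ of the marks up to time $t$ is a portfolio loss, and one wants to know its right tail.

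Zhang et al.\ \cite{Zhang} found the exponential decay rate $\cI(R)$ of $\PP(V(t)\ge Rt)$. Using the mod-$\phi$ convergence theory of \cite{modphi}, X.~Gao and Zhu \cite{GZ} refined this to an expansion
\begin{equation}\label{eq:intro}
\PP(V(t)\ge Rt)\sim\frac{e^{-t\cI(R)}}{\sqrt t}\Big(d_0+\frac{d_1}{t}+\frac{d_2}{t^2}+\cdots\Big)
\end{equation}
of Bahadur--Rao type \cite{BR}, where $R$ is fixed and exceeds the mean rate. F.~Gao and Zhu \cite{FGZ} obtained such an expansion for univariate Hawkes processes with general kernels. Precise deviations are also known for shot noise models \cite{CS,TL} and for discrete-time marked Hawkes processes \cite{WH}, and logarithmic asymptotics are known for compound multivariate Hawkes processes \cite{KLM}. To our knowledge, the precise results for these light-tailed models all concern levels of order at most $t$.

In this paper we determine how far \eqref{eq:intro} reaches and what replaces it afterwards. There are three results.
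\begin{itemize}
\item The expansion holds uniformly for all levels $Rt=o(t^2)$. The relative error after $v$ correction terms is $O((R/t)^{v+1})$. The same is true for tail expectations (Theorem~\ref{thm:uniform}).
\item The expansion fails at levels of order $t^2$, already in its leading term. We give an exact asymptotic formula that is uniform for all levels $Rt=o(t^3)$ (Theorem~\ref{thm:cross}).
\item For non-lattice marks $Z_i$, the expansion holds to all orders if and only if $\sum_i\E[1-\cos sZ_i]=s^{-o(1)}$ as $s\to\infty$ (Theorems~\ref{thm:uniform} and \ref{thm:converse}). It is asserted in \cite{GZ} for all non-lattice marks, so this also corrects that statement.
\end{itemize}
For bounded $R$ we use no assumption beyond those of \cite{GZ}, apart from this necessary condition. For unbounded $R$ we add irreducibility and steepness conditions, which hold in both numerical examples of \cite{GZ}. The first two results appear to be new even for the unmarked Hawkes process with exponential kernel. We do not treat non-Markovian kernels or levels of order $t^3$ and higher.

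The difficulty is that, as $R\to\infty$, the saddle point approaches a branch point $\theta_c$ of the limiting cumulant function, and mod-$\phi$ convergence is not uniform there. At levels much larger than $t^2$ the right tilt lies beyond $\theta_c$, where the limiting cumulant function is infinite. Our approach has three steps.

First, we observe that $V(t)$ is infinitely divisible for every finite $t$. Hence the modulus of its tilted characteristic function decreases as the tilt increases, and each frequency can be estimated at the tilt that suits it. This gives a uniform expansion for general infinitely divisible families.

Second, we follow the Riccati equation through the saddle-node bottleneck that appears at $\theta_c$. This is a continuous-time, multidimensional relative of the singular iteration that Flajolet and Odlyzko \cite{FO} used for heights of random trees; see also \cite{FGOR}. The scale $t^2$ is familiar from the total progeny of critical branching processes with immigration \cite{Pakes}. The limit law that we meet belongs to a family studied by Biane, Pitman and Yor \cite{BPY}.

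Third, we compare the transform of $V(t)$ at high frequencies with the transforms of the marks, in both directions. It is known that Diophantine conditions can replace Cram\'er's condition; see Angst and Poly \cite{AP} and, for large deviations, Fernando and Hebbar \cite{FH}, who also give examples where high-order expansions fail. Bickel and Robinson \cite{BiRo} characterized Edgeworth expansions of i.i.d.\ sums through the smoothness of the law of the sum. Our criterion involves only the marks, and its necessity follows from the expansion at a single value of $R$.

The results have a simple informal reading. Under the tilt that makes the level $Rt$ typical, the intensity needs a time of order $R$ to relax. So $V(t)$ behaves like a sum of about $t/R$ independent pieces, and the Gaussian approximation behind \eqref{eq:intro} is lost when this number stays bounded.

Section~\ref{sec:model} describes the model and the result of \cite{GZ}, and Section~\ref{sec:main} states our theorems. Section~\ref{sec:general} contains the results on infinitely divisible families. The theorems are proved in Section~\ref{sec:proofs} and illustrated in Section~\ref{sec:examples}. The appendices contain the proofs for Section~\ref{sec:general} and the known results that we use.

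\section{Affine point processes and earlier results}\label{sec:model}

Let $X$ be the $\R_+^d$-valued process with $X(0)=x_0$ and
\[
dX_j(t)=(b-\beta X(t))_j\,dt+\sqrt{\alpha_jX_j(t)}\,dW_j(t)+\sum_{i=1}^n\gamma_{i,j}\,dL_i(t),\qquad j=1,\dots,d.
\]
Here $W$ is a standard Brownian motion. The process $L_i$ starts at $0$ and jumps with intensity $\lambda_i+\kappa_i^TX(t-)$, and its jump sizes are independent copies of a mark $Z_i\ge0$. Put
\[
V(t)=\sum_{i=1}^nL_i(t),\qquad M_i(\theta)=\E[e^{\theta Z_i}],\qquad \bar\theta_i=\sup\{\theta\in\R:M_i(\theta)<\infty\}.
\]

\begin{assumption}\label{as:1}
(I) $\alpha,\gamma_i,\kappa_i\in\R_+^d$, $\lambda\in\R_+^n$, and $\beta_{j,k}\le0$ for $j\ne k$.\\
(II) $b_j>0$ for all $j$. For all $i$ we have $\lambda_i+\sum_j\kappa_{i,j}>0$, $\PP(Z_i>0)>0$ and $\bar\theta_i>0$.\\
(III) All eigenvalues of $\beta-\sum_i\E[Z_i]\gamma_i\kappa_i^T$ have positive real part.
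\end{assumption}

This assumption is always in force. It covers the setting of \cite{GZ,Zhang}. Those papers allow further real-valued coordinates of $X$, but these affect neither the nonnegative coordinates nor the intensities, so they can be deleted. So can a type whose marks vanish. We do not require $\alpha_j>0$.

Inequalities between vectors or matrices are entrywise, and $\|\cdot\|$ is the $\ell^1$ norm. A matrix is \emph{Metzler} if its off-diagonal entries are nonnegative, and \emph{stable} if its eigenvalues have negative real part. Positive constants $c,C$ may change from line to line, and $a\asymp a'$ means $ca\le a'\le Ca$.

On the set $\cD=\{(\theta,u)\in\mathbb C^{1+d}:\Re(\theta+\gamma_i^Tu)<\bar\theta_i\text{ for all }i\}$ define
\begin{align*}
F_j(\theta,u)&=-(\beta^Tu)_j+\tfrac12\alpha_ju_j^2+\sum_i\kappa_{i,j}\big(M_i(\theta+\gamma_i^Tu)-1\big),\\
G(\theta,u)&=b^Tu+\sum_i\lambda_i\big(M_i(\theta+\gamma_i^Tu)-1\big).
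\end{align*}
Let $u(t,\theta)$ solve the Riccati equation
\begin{equation}\label{eq:riccati}
\dot u=F(\theta,u),\qquad u(0,\theta)=0.
\end{equation}
Solutions are always required to stay in $\cD$. Set
\begin{equation}\label{eq:K}
K_t(\theta)=x_0^Tu(t,\theta)+\int_0^tG(\theta,u(\tau,\theta))\,d\tau .
\end{equation}
This function is analytic on the open set of $\theta$ for which the solution exists on $[0,t]$. If $\Re\theta$ belongs to that set, then so does $\theta$, and $\E[e^{\theta V(t)}]=e^{K_t(\theta)}$ (Lemma~\ref{lem:transform}).

The Jacobian $J(\theta,u)=\partial_uF(\theta,u)$ has entries
\begin{equation}\label{eq:J}
J_{j,k}(\theta,u)=-\beta_{k,j}+\alpha_ju_j1_{j=k}+\sum_i\kappa_{i,j}\gamma_{i,k}M_i'(\theta+\gamma_i^Tu).
\end{equation}
For real arguments it is Metzler and nondecreasing in $(\theta,u)$, and $J(0,0)$ is stable by (III). Let $u^*(\theta)$ be the branch of solutions of $F(\theta,u)=0$ with $u^*(0)=0$. Let $[0,\theta_c)$ be the largest interval on which this branch continues in $\cD$ with $J_\theta:=J(\theta,u^*(\theta))$ stable. Put
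\[
\eta(\theta)=G(\theta,u^*(\theta)),\qquad r=\eta'(0),\qquad R_c=\eta'(\theta_c-).
\]
Since $-J_\theta^{-1}\ge0$, differentiating $F(\theta,u^*(\theta))=0$ gives
\[
(u^*)'=-J_\theta^{-1}\partial_\theta F\ge0,\qquad (u^*)''\ge-J_\theta^{-1}\sum_i\E[Z_i^2]\kappa_i\ge0 .
\]
Hence $\eta''\ge b^T(u^*)''+\sum_i\lambda_i\E[Z_i^2]>0$ on $[0,\theta_c)$. For $R\in(r,R_c)$ we can therefore define $h=h(R)\in(0,\theta_c)$ and $\cI(R)>0$ by
\[
\eta'(h)=R,\qquad \cI(R)=hR-\eta(h).
\]
As in \cite{GZ}, let $\psi(\theta)=\lim_{t\to\infty}e^{-t\eta(\theta)}\E[e^{\theta V(t)}]$. The existence of this limit is recovered in Section~\ref{sec:basic}. Write
\[
\cE_g(t,R)=\E\big[g(V(t)-Rt)1_{V(t)\ge Rt}\big],\qquad
\cP(t,R)=\frac{\psi(h)\,e^{-t\cI(R)}}{\sqrt{2\pi t\eta''(h)}} .
\]
The marks are \emph{lattice} if all $Z_i$ take values in $\bb\mathbb Z$ for a common $\bb>0$. In that case we take the largest such $\bb$, and \emph{we always assume that $Rt\in\bb\mathbb Z$}.

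\begin{theorem}[Theorem 4(1) in \cite{GZ}]\label{thm:GZ}
Suppose that the marks are lattice. Fix $R\in(r,R_c)$, and let $|g(x)|\le Ce^{\bar hx}$ with $\bar h<h$. There are constants $c_k$ such that, for every $v$,
\[
\cE_g(t,R)=\cP(t,R)\Big(\sum_{k=0}^vc_kt^{-k}+O(t^{-v-1})\Big),\qquad t\to\infty.
\]
\end{theorem}

Theorem 4(2) of \cite{GZ} asserts the analogous expansion for all non-lattice marks, when $g=1$ or $g$ is given by a suitable power series. We return to it in Remark~\ref{rem:false}.

\section{Main results: uniform large-time asymptotics}\label{sec:main}

To let $R$ tend to infinity we need one more assumption. Call $i$ a \emph{feedback type} if $\kappa_i\ne0$ and $\gamma_i\ne0$.

\begin{assumption}\label{as:2}
(I) $J_0$ is irreducible (which is automatic for $d=1$), and some $\kappa_i$ is nonzero.\\
(II) Either $\alpha\ne0$ or there is a feedback type.\\
(III) If $\bar\theta_i<\infty$, then $i$ is a feedback type and $M_i'(\theta)\to\infty$ as $\theta\uparrow\bar\theta_i$.
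\end{assumption}

Part (II) always holds in the setting of \cite{GZ}. The next lemma defines the constants that describe the far tail.

\begin{lemma}\label{lem:fold}
Under Assumption~\ref{as:2}, $\theta_c$ and $u_c=u^*(\theta_c-)$ are finite, $(\theta_c,u_c)\in\cD$, and the Perron eigenvalue of $J_c=J(\theta_c,u_c)$ is $0$. The positive right and left null vectors $\bv,\bl$ of $J_c$ can be normalized by
\[
\bl^T\bv=1,\qquad \tfrac12\,\bl^T\partial_u^2F(\theta_c,u_c)[\bv,\bv]=1 .
\]
Put
\[
\eta_c=G(\theta_c,u_c),\qquad D=\bl^T\partial_\theta F(\theta_c,u_c)>0,\qquad \nu=\partial_uG(\theta_c,u_c)\bv>0 .
\]
Near $\theta_c$, both $u^*$ and $\eta$ are convergent power series in $\omega=\sqrt{D(\theta_c-\theta)}$, and
\begin{equation}\label{eq:fold}
u^*(\theta)=u_c-\omega\bv+O(\omega^2),\qquad \eta(\theta)=\eta_c-\nu\omega+O(\omega^2).
\end{equation}
In particular $R_c=\infty$.
\end{lemma}

Fix $R_0\in(r,R_c)$, and fix $g:\R_+\to\R$ such that $g(x)e^{-\bar hx}$ is bounded for some $\bar h<h(R_0)$. For non-lattice marks we also assume that $g(x)e^{-\bar hx}$ is right-continuous and of bounded variation. In the lattice and non-lattice cases, respectively, let
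\[
\hat g(\theta)=\bb\sum_{m\ge0}g(m\bb)e^{-\theta m\bb},\qquad \hat g(\theta)=\int_0^\infty g(x)e^{-\theta x}\,dx .
\]
The choice $g=1$ gives tail probabilities, and $g=1_{[0,a)}$ gives local probabilities. With $\eta_3(\theta)=\eta(\theta)-\eta(h)-R(\theta-h)-\frac12\eta''(h)(\theta-h)^2$, the usual saddle point coefficients are
\begin{equation}\label{eq:ck}
c_k(R)=\frac1{\psi(h)}\sum_{j=0}^{2k}\frac{(-1)^{k+j}\,(\psi\,\hat g\,\eta_3^j)^{(2k+2j)}(h)}{j!\,(k+j)!\,(2\eta''(h))^{k+j}},\qquad c_0(R)=\hat g(h).
\end{equation}
Finally let $\Delta(s)=\sum_i\E[1-\cos sZ_i]$, and consider the condition
\begin{equation}\label{eq:W}
\lim_{s\to\infty}s^{a}\Delta(s)=\infty\qquad\text{for every }a>0 .
\end{equation}

Our first result extends Theorem~\ref{thm:GZ} from fixed $R$ to all $R=o(t)$.

\begin{theorem}\label{thm:uniform}
Let $\mathcal R=[R_0,R_1]$ with $R_0\le R_1<R_c$. If Assumption~\ref{as:2} holds, we may also take $\mathcal R=[R_0,\infty)$. The following hold as $t/R\to\infty$, uniformly in $R\in\mathcal R$.
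\begin{itemize}
\item[(1)] For arbitrary marks, $\cE_g(t,R)=\cP(t,R)\,(\hat g(h)+o(1))$.
\item[(2)] If the marks are lattice or satisfy \eqref{eq:W}, then $c_k(R)=O(R^k)$ and, for every integer $v\ge0$,
\begin{equation}\label{eq:uniform}
\cE_g(t,R)=\cP(t,R)\left(\sum_{k=0}^v\frac{c_k(R)}{t^k}+O\Big(\Big(\frac Rt\Big)^{v+1}\Big)\right).
\end{equation}
\end{itemize}
\end{theorem}

Our second result describes what happens beyond this range. For $z\in\mathbb C\setminus[\pi^2,\infty)$ let
\[
\Phi(z)=\Big(\frac{\sqrt z}{\sin\sqrt z}\Big)^\nu:=\prod_{m\ge1}\Big(1-\frac z{\pi^2m^2}\Big)^{-\nu},
\]
with principal powers in the product. This is the moment generating function of $\sum_{m\ge1}\Gamma_m/(\pi m)^2$, where the $\Gamma_m$ are independent standard gamma variables of shape $\nu$; see \cite{BPY}. Let $f_\nu$ be the density of this sum, and put
\[
\Theta_\nu(y)=2\sqrt\pi\,\nu^{-\nu-1}\,y^{\nu+3/2}\,e^{\nu^2/(4y)}f_\nu(y),\qquad y>0 .
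\]

\begin{theorem}\label{thm:cross}
Let Assumption~\ref{as:2} hold and let $R_t=o(t^2)$. As $t\to\infty$, uniformly for $R_0\le R\le R_t$,
\begin{equation}\label{eq:cross}
\cE_g(t,R)=\cP(t,R)\,\Theta_\nu\Big(\frac R{Dt}\Big)\,\big(\hat g(h)+o(1)\big).
\end{equation}
The limit $C_*=\lim_{t\to\infty}t^\nu e^{-t\eta_c}\E[e^{\theta_cV(t)}]$ exists in $(0,\infty)$. If $x=Rt$ satisfies $x/t^{3/2}\to\infty$ and $x/t^3\to0$, then
\begin{equation}\label{eq:far}
\cE_g(t,R)=\frac{C_*\,e^{t\eta_c-\theta_cx}}{D\,t^{\nu+2}}\,f_\nu\Big(\frac x{Dt^2}\Big)\big(\hat g(\theta_c)+o(1)\big).
\end{equation}
The function $\Theta_\nu$ is positive and real analytic on $(0,\infty)$. It satisfies $\Theta_\nu(0+)=1$, and $\Theta_\nu(y)\asymp y^{2\nu+1/2}e^{-\pi^2y}$ for $y\ge1$.
\end{theorem}

In particular, $\Theta_\nu(y)\ne1$ for all $y$ outside a discrete subset of $(0,\infty)$. For such $y$ and $R=Dyt$, the ratio of $\PP(V(t)\ge Rt)$ to the leading term of \eqref{eq:uniform} does not tend to $1$. So the range $R=o(t)$ in Theorem~\ref{thm:uniform} cannot be enlarged to $R\le\delta t$ for any $\delta>0$.

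Our last result shows that \eqref{eq:W} cannot be weakened. It does not use Assumption~\ref{as:2}.

\begin{theorem}\label{thm:converse}
Let the marks be non-lattice. Suppose that for one $R\in(r,R_c)$ there are constants $d_k$ such that, for every $v$,
\begin{equation}\label{eq:allorders}
\PP(V(t)\ge Rt)=\frac{e^{-t\cI(R)}}{\sqrt t}\Big(\sum_{k=0}^vd_kt^{-k}+o(t^{-v})\Big),\qquad t\to\infty .
\end{equation}
Then \eqref{eq:W} holds.
\end{theorem}

\begin{remark}\label{rem:false}
Condition \eqref{eq:W} holds if one of the marks satisfies Cram\'er's condition. It also holds for some discrete laws: if $\PP(Z_1=2^{-m})$ is proportional to $m^{-2}$, $m\ge1$, then $\Delta(s)\ge c(\log s)^{-2}$ for $s\ge2$. It fails if the marks take only finitely many values, say $l$ of them, because Dirichlet's approximation theorem then gives $\Delta(2\pi m)\le Cm^{-2/l}$ for infinitely many integers $m$. Hence Theorem~4(2) of \cite{GZ} is false as stated, for example for marks that are uniform on $\{1,\sqrt2\}$. Its proof uses the bound $\sup_{|s|\ge\delta}|e^{\eta(\ii s)}|<1$, which is Cram\'er's condition and does not follow from the non-lattice property. The numerical examples of \cite{GZ} are not affected.
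\end{remark}

\section{Uniform mod-$\phi$ convergence and some general results}\label{sec:general}

In this section $(Y_t)_{t>0}$ is any family of nonnegative infinitely divisible random variables, and $K_t(\theta)=\log\E[e^{\theta Y_t}]$. The L\'evy--Khintchine formula reads $K_t(\theta)=a_t\theta+\int_0^\infty(e^{\theta y}-1)\Pi_t(dy)$ with $a_t\ge0$. It gives
\[
K_t(h)-\Re K_t(h+\ii s)=\int_0^\infty e^{hy}(1-\cos sy)\,\Pi_t(dy).
\]
Therefore, if $K_t$ is finite near $h$ and $h'\le h$,
\begin{equation}\label{eq:mono}
K_t(h)-\Re K_t(h+\ii s)\ge K_t(h')-\Re K_t(h'+\ii s),\qquad |K_t'(h+\ii s)|\le K_t'(h).
\end{equation}

Let $\eta$ and $\Psi=\log\psi$ be analytic on a half-plane $\{\Re\theta<\theta_c\}$ and real on the real axis, and let all $K_t$ be finite there. Let $\cH\subset(0,\theta_c)$ be an interval containing its left endpoint $h_0$, and let $\epsilon:\cH\to(0,\infty)$ be continuous and nonincreasing. The following is a quantitative form of the convergence studied in \cite{modphi}.

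\begin{definition}\label{def:uniform}
We say that $(Y_t)$ converges mod-$\phi$ uniformly on $\cH$ at scale $\epsilon$ if there are $\delta,c,C>0$ with the following property. For every $h\in\cH$, writing $\epsilon=\epsilon(h)$, the disc $|\theta-h|\le\delta\epsilon$ lies in the half-plane, and on this disc
\begin{itemize}
\item[(U1)] $\eta''(h)\ge c\,\epsilon^{-3/2}$ and $|\eta''(\theta)|\le C\epsilon^{-3/2}$;
\item[(U2)] $|\Psi(\theta)-\Psi(h)|\le C$;
\item[(U3)] $|K_t(\theta)-t\eta(\theta)-\Psi(\theta)|\le Ce^{-ct\sqrt\epsilon}$ whenever $t\sqrt\epsilon\ge1$.
\end{itemize}
\end{definition}

These conditions involve only small discs. By \eqref{eq:mono} they nevertheless control a wide range of frequencies, even at tilts beyond $\theta_c$.

\begin{proposition}\label{prop:decay}
Assume the conditions of Definition~\ref{def:uniform}. For every sufficiently small $\delta_1\in(0,1)$ there are $c,C>0$ such that
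\[
\big|e^{K_t(h+\ii s)-K_t(h)}\big|\le Ce^{-ct\sqrt{|s|}}
\]
whenever $K_t$ is finite near the real number $h$ and $|s|=\delta_1\epsilon(h')$ for some $h'\in\cH$ with $h'\le h$.
\end{proposition}

For the expansion we also need a bound at large frequencies. Suppose that
\begin{equation}\label{eq:high}
|\E[e^{\ii sY_t}]|\le\exp\big(-ct\Delta(s)^\chi\big),\qquad t\ge1,\ s\in\R,
\end{equation}
where $\chi>0$ and $\Delta\ge0$ is continuous and even. In the \emph{lattice case} we assume that $Y_t\in\bb\mathbb Z$ and that $\Delta>0$ on $(0,\pi/\bb]$. In the \emph{non-lattice case} we assume that $\Delta>0$ on $(0,\infty)$. Let $g$, $\cE_g$, $\cP$ and $c_k$ be as before, with $Y_t$ in place of $V(t)$, $R=\eta'(h)$ and $\bar h<h_0$.

\begin{proposition}\label{prop:expansion}
Assume the conditions of Definition~\ref{def:uniform} and \eqref{eq:high}, and put $N=t\sqrt{\epsilon(h)}$. As $N\to\infty$, uniformly in $h\in\cH$, we have $\cE_g/\cP=\hat g(h)+o(1)$. In the lattice case, or if \eqref{eq:W} holds, we have $c_k=O(\epsilon(h)^{-k/2})$ and, for every $v$,
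\[
\cE_g/\cP=\sum_{k=0}^vc_kt^{-k}+O(N^{-v-1}).
\]
\end{proposition}

We will use a standard smoothing inequality in the following form. For a finite measure $\mu$ let $\hat\mu(s)=\int e^{\ii sw}\mu(dw)$. In the non-lattice case, for a real right-continuous $f$, put $\tilde f(s)=\int f(w)e^{-\ii sw}dw$ and $\|f\|_*=\|f\|_{L^1}+\operatorname{Var}f$, where $\operatorname{Var}$ is the total variation. In the lattice case $\mu$ is carried by $\bb\mathbb Z$, and we put $\tilde f(s)=\bb\sum_mf(m\bb)e^{-\ii sm\bb}$ and $\|f\|_*=\bb\sum_m|f(m\bb)|$.

\begin{lemma}\label{lem:smooth}
In the non-lattice case, for $T\ge1$ and $0<a\le T$,
\[
\Big|\int f\,d\mu-\frac1{2\pi}\int_{-a}^a\tilde f(s)\hat\mu(s)\,ds\Big|\le C\|f\|_*\Big(\frac1T\int_{-a}^a|\hat\mu(s)|\,ds+\int_{a\le|s|\le T}|\hat\mu(s)|\,ds\Big)
\]
with an absolute constant $C$. In the lattice case this holds with $T=\pi/\bb$ and without the first term on the right.
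\end{lemma}

These three results are proved in Appendix~\ref{app:general}.

\section{Transform estimates for affine point processes and proofs of results in Section~\ref{sec:main}}\label{sec:proofs}

We state the transform estimates in Section~\ref{sec:key} and deduce the main theorems in Section~\ref{sec:deduce}. The estimates and Lemma~\ref{lem:fold} are proved in Sections~\ref{sec:proofkey} and \ref{sec:proofwindow}.

\subsection{The transform of $V(t)$}\label{sec:key}

\begin{theorem}\label{thm:key}
Each $V(t)$ is infinitely divisible, and the following hold.
\begin{itemize}
\item[(i)] $(V(t))$ converges mod-$\phi$ uniformly on every $[h_0,h_1]\subset(0,\theta_c)$ at scale $\epsilon\equiv1$. Under Assumption~\ref{as:2} it does so on every $[h_0,\theta_c)$, $h_0>0$, at scale $\epsilon(h)=\theta_c-h$.
\item[(ii)] Fix $h\in(0,\theta_c)$. There are $c,C,\chi>0$ such that, for $t\ge1$ and $s\in\R$,
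\[
|\E[e^{\ii sV(t)}]|\le e^{-ct\Delta(s)^\chi},\qquad |K_t(h+\ii s)-K_t(h)|\le Ct\,\Delta(s)^{1/\chi}.
\]
\item[(iii)] $\sup_t\E[e^{c\|X(t)\|}]<\infty$ for some $c>0$, and $\PP(V(t)=0\mid X(0)=x)\ge e^{-Ct(1+\|x\|)}$ for all $t$ and $x$.
\end{itemize}
\end{theorem}

The second theorem describes a window of width $t^{-2}$ around $\theta_c$. Let
\[
\Omega_M=\{z\in\mathbb C:\ |z|\le M,\ z\ne\pi^2,\ |\arg(\pi^2-z)|\le3\pi/4\}.
\]

\begin{theorem}\label{thm:window}
Under Assumption~\ref{as:2} the limit $C_*\in(0,\infty)$ exists, and the following hold.
\begin{itemize}
\item[(i)] Fix $M$. If $z\in\Omega_M$ and $t|\pi^2-z|$ is large enough, then \eqref{eq:riccati} with $\theta=\theta_c+z/(Dt^2)$ has a solution on $[0,t]$. The function
\[
\Phi_t(z)=C_*^{-1}\,t^\nu e^{-t\eta_c}\exp K_t\Big(\theta_c+\frac z{Dt^2}\Big)
\]
satisfies $\Phi_t(z)/\Phi(z)\to1$ as $t|\pi^2-z|\to\infty$, uniformly in $z\in\Omega_M$.
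\item[(ii)] Fix $M_0\ge\pi^2$. There are $M_1,s_1,C>0$ such that, if $z_0\in[-M_0,\pi^2)$ and $t(\pi^2-z_0)$ is large enough, then
\[
\Big|K_t'\Big(\theta_c+\frac{z_0}{Dt^2}+\ii s\Big)\Big|\le Ct^2\qquad\text{for }M_1t^{-2}\le|s|\le s_1 .
\]
\item[(iii)] $\psi(h)\sim C_*\big(2\sqrt{D(\theta_c-h)}\big)^\nu$ as $h\uparrow\theta_c$.
\end{itemize}
\end{theorem}

Part (i) allows $z$ to come almost within $1/t$ of the singularity $\pi^2$. This is what lets us reach the levels $o(t^3)$.

\subsection{Proofs of Theorems~\ref{thm:uniform}, \ref{thm:cross} and \ref{thm:converse}}\label{sec:deduce}

Under Assumption~\ref{as:2}, we may differentiate \eqref{eq:fold}. As $\theta\to\theta_c$ this gives
\begin{equation}\label{eq:etader}
\eta'(\theta)=\frac{\nu D}{2\omega}+O(1),\qquad \eta''(\theta)\sim\frac{\nu D^2}{4\omega^3}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
For $s>0$ we have $\Delta(s)=0$ exactly when all marks lie in $(2\pi/s)\mathbb Z$. So $\Delta$ has the positivity required in Section~\ref{sec:general}. By Theorem~\ref{thm:key}(i) and (ii), Proposition~\ref{prop:expansion} applies with $\cH=h(\mathcal R)$. Finally $\epsilon(h)^{-1/2}\asymp R$ on $\mathcal R$. This is trivial if $\mathcal R$ is compact, and otherwise it follows from \eqref{eq:etader}.
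\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
Write $x=Rt$ and $y=x/(Dt^2)$, and fix $y_0>0$. For $y\ge y_0$ and $\xi\in\R$ put
\[
z_0=\pi^2-\frac1y,\qquad z=z_0+\frac{\ii\xi}y,\qquad\text{so that}\quad \pi^2-z=\frac{1-\ii\xi}y .
\]

\emph{Step 1: the density $f_\nu$.} We have $|\Phi(\zeta)|\le C_M|\pi^2-\zeta|^{-\nu}$ on $\Omega_M$. Since $|\sin\sqrt\zeta|\ge\sinh|\Im\sqrt\zeta|$, we also have $|\Phi(\zeta)|\le Ce^{-c\sqrt{|\zeta|}}$ for $|\arg\zeta|\ge\pi/4$. So the contour in the inversion formula for $f_\nu$ can be moved to the rays $\arg\zeta=\pm\pi/4$, which shows that $f_\nu$ is real analytic on $(0,\infty)$. By Cauchy's estimate, the two bounds give $|\Phi'(\zeta)|\le C|\pi^2-\zeta|^{-\nu-1}$ for $\Re\zeta<\pi^2$. Hence $Q_y(\xi):=e^{-\ii\xi}y^{-\nu-1}\Phi'(z)$ satisfies
\begin{equation}\label{eq:Q}
|Q_y(\xi)|\le C|1-\ii\xi|^{-\nu-1},\qquad \frac1{2\pi}\int_\R Q_y(\xi)\,d\xi=y^{1-\nu}e^{z_0y}f_\nu(y).
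\end{equation}
The identity is Fourier inversion for $w\mapsto we^{z_0w}f_\nu(w)$ at $w=y$. It gives the upper bound in
\begin{equation}\label{eq:fnu}
f_\nu(y)\asymp y^{\nu-1}e^{-\pi^2y},\qquad y\ge y_0 .
\end{equation}
For the lower bound, convolve the density of $\Gamma_1/\pi^2$ with the law of $\sum_{m\ge2}\Gamma_m/(\pi m)^2$. The latter sum is at most $y_0/2$ with positive probability.

\emph{Step 2: \eqref{eq:far} holds uniformly for $y_0\le y\le R_t/(Dt)$.} In this range $t(\pi^2-z_0)=t/y\to\infty$ uniformly. Put $\theta_0=\theta_c+z_0/(Dt^2)$ and $\mathcal N=C_*t^{-\nu}e^{t\eta_c}y^\nu$. By Theorem~\ref{thm:window}(i), $K_t$ is finite near $\theta_0$ and $e^{K_t(\theta_0)}\le C\mathcal N$. We tilt the law of $V(t)$ and bias it by size:
\[
\mu(B)=\frac{\E\big[V(t)e^{\theta_0V(t)}1_{V(t)-x\in B}\big]}{x\mathcal N},\qquad
f(w)=g(w)e^{-\theta_0w}\frac x{x+w}1_{w\ge0}.
\]
Then
\begin{equation}\label{eq:sizebias}
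\cE_g=\mathcal Ne^{-\theta_0x}\int f\,d\mu,\qquad
\hat\mu(s)=\frac{e^{-\ii sx}}{x\mathcal N}K_t'(\theta_0+\ii s)\,e^{K_t(\theta_0+\ii s)} .
\end{equation}
Fix a small $s_0>0$ and a large $M$. We estimate $\hat\mu$ in three ranges.

(a) Let $|\xi|\le My$. By \eqref{eq:sizebias}, $\hat\mu(\xi/x)=e^{-\ii\xi}y^{-\nu-1}\Phi_t'(z)$. The disc with centre $z$ and radius $|\pi^2-z|/2$ lies in a fixed $\Omega_{M'}$, and its points $\zeta$ satisfy $t|\pi^2-\zeta|\ge t/(2y)$. Theorem~\ref{thm:window}(i) and Cauchy's estimate give
\[
|\hat\mu(\xi/x)-Q_y(\xi)|\le o(1)\,|1-\ii\xi|^{-\nu-1}.
\]
In particular $\hat\mu(0)\le C$.

(b) Let $My\le|\xi|\le s_0x$ and $s=\xi/x$, so that $M/(Dt^2)\le|s|\le s_0$. Then $h'=\theta_c-|s|/\delta_1$ lies in $[\theta_c/2,\theta_c)$, and $h'\le\theta_0$. Proposition~\ref{prop:decay} and Theorem~\ref{thm:window}(ii) give
\[
|\hat\mu(\xi/x)|\le Cy^{-1}e^{-c\sqrt{|\xi|/y}},
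\]
with constants independent of $M$. The integral of this bound over the range is at most $Ce^{-c\sqrt M}$. The integral of $|Q_y|$ over $|\xi|\ge My$ is at most $C(My_0)^{-\nu}$.

(c) Let $s_0\le|s|\le T$, where $T$ is fixed and equals $\pi/\bb$ in the lattice case. By \eqref{eq:mono} with $h'=0$ and Theorem~\ref{thm:key}(ii), $|\hat\mu(s)|\le\hat\mu(0)e^{-c_Tt}$. This is $o(1/x)$, because $x\le t^3$.

Letting $t\to\infty$ and then $M\to\infty$ in (a) and (b), we obtain
\[
\int_\R\big|\hat\mu(\xi/x)1_{|\xi|\le s_0x}-Q_y(\xi)\big|\,d\xi\to0 .
\]
Since $\theta_0\to\theta_c$, the norms $\|f\|_*$ are bounded, and $\tilde f(\xi/x)\to\hat g(\theta_c)$ locally uniformly in $\xi$. Apply Lemma~\ref{lem:smooth} with $a=s_0$, use (c) and \eqref{eq:Q}, and in the non-lattice case let $T\to\infty$ after $t\to\infty$. The result is
\[
x\int f\,d\mu=\hat g(\theta_c)\,y^{1-\nu}e^{z_0y}f_\nu(y)+o(1).
\]
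By \eqref{eq:fnu}, $y^{1-\nu}e^{z_0y}f_\nu(y)$ is bounded away from $0$. As $\theta_0x=\theta_cx+z_0y$, the first identity in \eqref{eq:sizebias} now gives \eqref{eq:far}.

\emph{Step 3: comparison with $\cP$.} Let $R\to\infty$. By \eqref{eq:etader}, the value of $\omega$ at $\theta=h$ is $\nu D/(2R)+O(R^{-2})$. So \eqref{eq:fold}, \eqref{eq:etader} and Theorem~\ref{thm:window}(iii) give
\[
t\cI(R)=\theta_cx-t\eta_c+\frac{\nu^2}{4y}+O\Big(\frac t{R^2}\Big),\qquad
t\eta''(h)\sim\frac{2D^2t^4y^3}{\nu^2},\qquad \psi(h)\sim C_*\Big(\frac\nu{ty}\Big)^\nu .
\]
Hence $\cP(t,R)\Theta_\nu(y)\sim C_*D^{-1}t^{-\nu-2}e^{t\eta_c-\theta_cx}f_\nu(y)$ when $t\to\infty$ and $R/\sqrt t\to\infty$. In that regime \eqref{eq:cross} and \eqref{eq:far} are equivalent. Thus \eqref{eq:cross} holds uniformly for $y\ge y_0$.

Now take $g=1$ and fix $y$. We have shown that $\cE_1/(\cP\hat g(h))\to\Theta_\nu(y)$ as $t\to\infty$. By Theorem~\ref{thm:uniform}(1), this ratio is close to $1$ when $y$ is small, uniformly in $t$. Therefore $\Theta_\nu(0+)=1$. Using Theorem~\ref{thm:uniform}(1) again, we see that the error term in \eqref{eq:cross} is uniformly small for $y\le y_0$ when $y_0$ is small. This proves \eqref{eq:cross} in the whole range, and with it \eqref{eq:far}. The remaining properties of $\Theta_\nu$ follow from Step 1.
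\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Theorem~\ref{thm:uniform}(1), $d_0>0$. Fix $v\ge2$. For large $s$ put $T=s^{1/v}$ and $T'=T+1/T$, and let
\[
t_j=\frac{2\pi j+\pi/2}{sR},\qquad t_j'=t_j+\frac\pi{sR},\qquad I_j=[Rt_j,Rt_j').
\]
The intervals $I_j$ are disjoint, and $\cos sw\le0$ for $w\in I_j$. There are at least $cs/T$ integers $j$ with $[t_j,t_j']\subset[T,T']$, and we consider only these.

Put $p_T=T^{-1/2}e^{-T\cI(R)}$. On $[T,T']$ the main term of \eqref{eq:allorders} has derivative at most $-cp_T$, and the error is $o(p_T/s)$. Since $V$ is nondecreasing,
\[
\PP(V(t_j)\in I_j)\ge\PP(V(t_j)\ge Rt_j)-\PP(V(t_j')\ge Rt_j')\ge cp_T/s .
\]
By Theorem~\ref{thm:key}(iii), $\PP(\|X(t_j)\|>AT)=o(p_T/s)$ for a large constant $A$. By the same result and the Markov property, on the event $\|X(t_j)\|\le AT$ the conditional probability that $V(T')=V(t_j)$ is at least $c$. Hence $\PP(V(T')\in I_j)\ge cp_T/s$.

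On the event $V(T')\in I_j$ we have $e^{hV(T')-K_{T'}(h)}\ge ce^{T\cI(R)}$, because $K_t(h)=t\eta(h)+O(1)$. Summing over $j$ gives
\[
cT^{-3/2}\le\E\big[e^{hV(T')-K_{T'}(h)}(1-\cos sV(T'))\big]=1-\Re e^{K_{T'}(h+\ii s)-K_{T'}(h)}\le CT\Delta(s)^{1/\chi}.
\]
The last step uses Theorem~\ref{thm:key}(ii) and the inequality $|1-e^w|\le|w|$ for $\Re w\le0$. Thus $\Delta(s)\ge cs^{-5\chi/(2v)}$ for all large $s$. As $\chi$ does not depend on $v$, this proves \eqref{eq:W}.
\end{proof}

\subsection{Proofs of Lemma~\ref{lem:fold} and Theorem~\ref{thm:key}}\label{sec:proofkey}

\subsubsection{Infinite divisibility and convergence below $\theta_c$}\label{sec:basic}

The function $u$ does not depend on $(x_0,b,\lambda)$, and \eqref{eq:K} is linear in these parameters. Dividing them by $m$ therefore produces an $m$-th convolution root of the law of $V(t)$. So $V(t)$ is infinitely divisible. (The same scaling is applied in \cite{GZ} to the limit law $\phi$.) Taking $b=0$, $\lambda=0$ and $x_0$ a coordinate vector, we see that \eqref{eq:mono} also holds for each $u_j(t,\cdot)$.

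For a complex matrix $A$ and a Metzler matrix $B$, write $A\preceq B$ if $\Re A_{j,j}\le B_{j,j}$ and $|A_{j,k}|\le B_{j,k}$ for $j\ne k$. The definitions give
\begin{equation}\label{eq:dom}
\Re F(\theta,u)\le F(\Re\theta,\Re u),\qquad J(\theta,u)\preceq J(\Re\theta,\Re u).
\end{equation}
We use the comparison principles of Lemma~\ref{lem:comparison} throughout. Differentiating \eqref{eq:riccati} gives
\begin{equation}\label{eq:ddot}
\ddot u=J(\theta,u)\dot u,\qquad \dot u(0)=\sum_i\kappa_i\,\E[e^{\theta Z_i}-1].
\end{equation}
So for real $\theta\ge0$ the solution is nonnegative and nondecreasing in time.

Fix $h\in[0,\theta_c)$ and let $\Re\theta\le h$. By \eqref{eq:dom} and comparison, as long as the solutions exist,
\begin{equation}\label{eq:Reu}
\Re u(t,\theta)\le u(t,h)\le u^*(h).
\end{equation}
Hence $J(\theta,u(t,\theta))\preceq J_h$, and \eqref{eq:ddot} yields
\begin{equation}\label{eq:udot}
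\|\dot u(t,\theta)\|\le C_he^{-c_ht},\qquad \Re\theta\le h .
\end{equation}
So the solution exists for all $t$ and converges to a function that is analytic on $\Re\theta<\theta_c$. By convexity of the $F_j$, the vector $w=u^*(h)-u(t,h)\ge0$ satisfies $\dot w\le J_hw$, so it tends to $0$. The limit therefore extends $u^*$. We keep the notation $u^*$ and $\eta$ for the extensions. Put
\[
w(t,\theta)=u^*(\theta)-u(t,\theta),\qquad
\Psi(\theta)=x_0^Tu^*(\theta)+\int_0^\infty\big(G(\theta,u(\tau,\theta))-\eta(\theta)\big)\,d\tau .
\]
The gradient of $G$ is bounded on the convex set $\{\Re\theta\le h,\ \Re u\le u^*(h)\}$. Hence
\begin{equation}\label{eq:Kerr}
|K_t(\theta)-t\eta(\theta)-\Psi(\theta)|\le C\|w(t,\theta)\|+C\int_t^\infty\|w(\tau,\theta)\|\,d\tau .
\end{equation}
Together with \eqref{eq:udot}, this shows that $\psi=e^\Psi$ and proves the first statement of Theorem~\ref{thm:key}(i).

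\subsubsection{Proof of parts (ii) and (iii)}

By \eqref{eq:udot} with $h=0$, we have $\|u(t,\theta)\|\le C\min(t,1)$ for $\Re\theta\le0$. Letting $\theta\to-\infty$ in \eqref{eq:K} gives
\begin{equation}\label{eq:atom}
\PP(V(t)=0\mid X(0)=x)\ge\exp\big(-C\|x\|\min(t,1)-Ct(\|b\|+\|\lambda\|)\big)
\end{equation}
for all nonnegative $x,b,\lambda$. Since $J_0$ is stable, the solution of $\dot u=F(0,u)$ started at $(c,\dots,c)$ decays exponentially when $c$ is small. Lemma~\ref{lem:transform} then bounds $\E[e^{c\|X(t)\|}]$ uniformly in $t$. This proves (iii).

Given $Z_i$, let $Y$ have the law of $V(\tau)$ for the parameters $(x_0,b,\lambda)=(Z_i\gamma_i,0,0)$. By \eqref{eq:atom},
\[
1-\Re M_i\big(\ii s+\gamma_i^Tu(\tau,\ii s)\big)=\E[1-\cos s(Z_i+Y)]\ge\E\big[e^{-CZ_i}(1-\cos sZ_i)\big]=:\Delta_i(s).
\]
The vector $a(\tau)=-\Re u(\tau,\ii s)$ is nonnegative and uniformly bounded. Taking real parts in \eqref{eq:riccati} gives $\dot a_j\ge-Ca_j+\sum_i\kappa_{i,j}\Delta_i(s)$. So $a_j(\tau)\ge c\sum_i\kappa_{i,j}\Delta_i(s)$ for $\tau\ge1/2$. By Assumption~\ref{as:1}(II), for $t\ge1$,
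\[
-\Re K_t(\ii s)\ge\int_0^t\Big(b^Ta(\tau)+\sum_i\lambda_i\Delta_i(s)\Big)d\tau\ge ct\sum_i\Delta_i(s).
\]
H\"older's inequality gives $\E[1-\cos sZ_i]\le\Delta_i(s)^{1/\chi}\big(2M_i(C/(\chi-1))\big)^{1-1/\chi}$, and the last factor is finite for large $\chi$. This proves the first bound in (ii).

For the second bound, let $\zeta(\tau)=u(\tau,h+\ii s)-u(\tau,h)$. Then
\[
\dot\zeta=A(\tau)\zeta+F(h+\ii s,u(\tau,h))-F(h,u(\tau,h)),
\]
where $A(\tau)\preceq J_h$ is an average of Jacobians. Since $h+\gamma_i^Tu^*(h)<\bar\theta_i$, H\"older's inequality bounds the inhomogeneous term, for large $\chi$, by
\[
C\sum_i\E\big[e^{(h+\gamma_i^Tu^*(h))Z_i}|e^{\ii sZ_i}-1|\big]\le C\Delta(s)^{1/\chi}.
\]
The same bound holds with $G$ in place of $F$. As $J_h$ is stable, $\|\zeta(\tau)\|\le C\Delta(s)^{1/\chi}$ for all $\tau$. Now \eqref{eq:K} gives the claim.

\subsubsection{The branch point: proof of Lemma~\ref{lem:fold}}

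From now on Assumption~\ref{as:2} holds. By irreducibility, all entries of $e^{J_0}$ are positive. For $\theta\in[0,\theta_c)$ the vector $a=(u^*)'(\theta)\ge0$ satisfies
\[
J_0a\le J_\theta a=-\partial_\theta F\le-\sum_i\E[Z_i]\kappa_i\le0 .
\]
Hence $\|a\|\ge c$ and $e^{J_0}a\le a$. So all coordinates of $a$ are comparable, uniformly in $\theta$. By integration the same is true for $u^*(\theta)$, and $\|u^*(\theta)\|\ge c\theta$.

Moreover $0\le(J_\theta-J_0)a\le-J_0a$, so the entries of $J_\theta$ are bounded. By \eqref{eq:J}, each $\alpha_ju_j^*$ is bounded, and so is $M_i'(\theta+\gamma_i^Tu^*)$ for each feedback type $i$. By Assumption~\ref{as:2}(II), some coordinate of $u^*$ is bounded. Hence all are, and $\theta_c<\infty$. By Assumption~\ref{as:2}(III), $(\theta_c,u_c)\in\cD$. If $J_c$ were stable, the branch would continue beyond $\theta_c$. So its Perron eigenvalue is $0$.

For real $(\theta,u)\ge0$ in $\cD$ and $w\ge0$, each $\partial_u^2F_j[w,w]$ is nonnegative, and Assumption~\ref{as:2}(II) gives
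\begin{equation}\label{eq:convex}
\sum_j\partial_u^2F_j(\theta,u)[w,w]\ge\sum_j\alpha_jw_j^2+\sum_i\|\kappa_i\|\,\E[Z_i^2](\gamma_i^Tw)^2\ge c\min_jw_j^2 .
\end{equation}
So the normalization of $\bv$ and $\bl$ is possible. Also $D>0$ because some $\kappa_i\ne0$, and $\nu\ge b^T\bv>0$.

Let $p=\bl^T(u-u_c)$. Since $D>0$ and the kernel of $J_c$ is spanned by $\bv$, the map $(\theta,u)\mapsto(F,p)$ has an invertible derivative at $(\theta_c,u_c)$. The nearby zeros of $F$ therefore form an analytic curve parametrized by $p$. Taylor expansion of $F=0$ gives
\[
u=u_c+p\bv+O(p^2),\qquad D(\theta-\theta_c)=-p^2+O(p^3).
\]
On our branch $p<0$. So $p=-\omega+O(\omega^2)$ is a power series in $\omega$, and \eqref{eq:fold} follows. This proves the lemma.

By analytic continuation, \eqref{eq:fold} and \eqref{eq:etader} also hold for complex $\theta$ near $\theta_c$ with $\Re\theta<\theta_c$, where $\omega$ is the principal root. Let $-\rho(h)$ be the Perron eigenvalue of $J_h$. First-order perturbation of a simple eigenvalue gives $\rho(h)=2\omega+O(\omega^2)$. Since $\rho$ is continuous and positive on $[0,\theta_c)$,
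\begin{equation}\label{eq:gap}
\rho(h)\asymp\sqrt{\theta_c-h},\qquad 0\le h<\theta_c .
\end{equation}

\subsubsection{Uniform convergence up to $\theta_c$}

Let $h\in(0,\theta_c]$, with $u^*(\theta_c)=u_c$. Note that $0\le u(\tau,h)\le u^*(h)$ holds for $h=\theta_c$ as well. The vector $w=w(\tau,h)$ satisfies $\dot w=A(\tau)w$, where $A(\tau)$ is an average of Jacobians and $J_0\le A(\tau)\le J_c$. Thus
\[
e^{J_0}w(\tau-1)\le w(\tau)\le e^{J_c}w(\tau-1).
\]
So for $\tau\ge1$ all coordinates of $w$ are positive and comparable, uniformly in $\tau$ and $h$. Let $\bl_h$ be the left Perron vector of $J_h$ with $\bl_h^T\bv=1$, which is continuous in $h\in[0,\theta_c]$. Put $m=\bl_h^Tw$. Expanding $\dot w=-F(h,u^*(h)-w)$ to second order and using \eqref{eq:convex}, we get
\begin{equation}\label{eq:m}
-\rho(h)m-Cm^2\le\dot m\le-\rho(h)m-cm^2,\qquad\tau\ge1 .
\end{equation}
For $h=\theta_c$ we have $\rho=0$, so the derivative of $1/m$ lies between $c$ and $C$. Hence
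\begin{equation}\label{eq:critical}
\|u_c-u(\tau,\theta_c)\|\asymp\bl^T(u_c-u(\tau,\theta_c))\asymp1/\tau,\qquad\tau\ge1 .
\end{equation}
For $h<\theta_c$, \eqref{eq:m} gives $1/m(\tau)\ge c(e^{\rho(\tau-1)}-1)/\rho\ge c(\tau-1)e^{\rho(\tau-1)/2}$.

Now let $\theta$ be complex with $\Re\theta=h\in(0,\theta_c)$. For $z\ge0$ we have $|e^{\theta z}-1|\le(|\theta|/h)(e^{hz}-1)$. By \eqref{eq:dom}--\eqref{eq:Reu} and comparison, $|\dot u_j(\tau,\theta)|\le(|\theta|/h)\,\dot u_j(\tau,h)$. We integrate over $[\tau,\infty)$ and use \eqref{eq:gap}. As long as $|\theta|/\Re\theta$ is bounded, this gives
\begin{equation}\label{eq:wbound}
\|w(\tau,\theta)\|\le\frac C{1+\tau}\exp\big(-c\tau\sqrt{\theta_c-\Re\theta}\big),\qquad\tau\ge0 .
\end{equation}

We need one more estimate, which will be used twice. Write $\mathbf 1=(1,\dots,1)^T$.

\begin{lemma}\label{lem:Kprime}
Fix $A\ge0$, and let $t>0$ be such that $A/t$ is sufficiently small. Suppose that $\Re\theta\le\theta_c+A/t$ and that $\Re u(\tau,\theta)\le u_c+(A/t)\mathbf 1$ for $0\le\tau\le t$. Then $|K_t'(\theta)|\le C_A(t+t^2)$.
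\end{lemma}

\begin{proof}
Along the solution, $\partial_\theta F$ and the gradient of $G$ are bounded, and $J(\theta,u)\preceq B:=J_c+(CA/t)\mathbf 1\mathbf 1^T$. Since $B\bv\le(CA/t)\bv$, the matrices $e^{\tau B}$ are bounded for $\tau\le t$. The vector $\zeta=\partial_\theta u$ solves $\dot\zeta=J\zeta+\partial_\theta F$ with $\zeta(0)=0$. So $\|\zeta(\tau)\|\le C_A\tau$. Now differentiate \eqref{eq:K}.
\end{proof}

We can now prove the second statement of Theorem~\ref{thm:key}(i). Let $h\in[h_0,\theta_c)$, $\epsilon=\theta_c-h$ and $\delta=h_0/(2\theta_c)$. On the disc $|\theta-h|\le\delta\epsilon$ we have $h_0/2\le\Re\theta\le\theta_c-\epsilon/2$. Condition (U1) and the bound $|\eta'(\theta)|\le C\epsilon^{-1/2}$ follow from \eqref{eq:etader} for small $\epsilon$, and from compactness otherwise. Because $(\theta_c,u_c)\in\cD$, the constant in \eqref{eq:Kerr} is uniform in $h$. So \eqref{eq:wbound} gives (U3). For (U2), apply (U3) at time $T=\epsilon^{-1/2}$:
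\[
\Psi(\theta)-\Psi(h)=K_T(\theta)-K_T(h)-T(\eta(\theta)-\eta(h))+O(1).
\]
By Lemma~\ref{lem:Kprime} with $A=0$, the right side is $O(\epsilon T^2+T\sqrt\epsilon+1)=O(1)$. This completes the proof of Theorem~\ref{thm:key}.

\subsection{Proof of Theorem~\ref{thm:window}}\label{sec:proofwindow}

\subsubsection{Reduction to one dimension}

Write $\theta=\theta_c+k^2/D$ with $k\in\mathbb C$. The matrix $J_c$ is stable on the invariant subspace $E=\{q:\bl^Tq=0\}$. Let $\bv_2\in E$ solve $J_c\bv_2=\bv-\frac12\partial_u^2F(\theta_c,u_c)[\bv,\bv]$; the right side lies in $E$ by our normalization. We use the coordinates
\[
u=u_c+p\bv+p^2\bv_2+q,\qquad p\in\mathbb C,\quad q\in E,
\]
which correspond to the usual second-order approximation of the centre manifold. On compact subsets of $\cD$, Taylor's formula turns $\dot u=F(\theta,u)$ into
\begin{align}
\dot p&=k^2+p^2+a_3p^3+O\big(|p|^4+|k|^2|p|+|k|^4+\|q\|(|p|+\|q\|+|k|^2)\big),\label{eq:p}\\
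\dot q&=J_cq+O\big(|k|^2+|p|^3+\|q\|(|p|+\|q\|)\big),\label{eq:q}
\end{align}
where $a_3$ is a real constant. Let $S(\sigma)=\sin(k\sigma)/k$, with $S(\sigma)=\sigma$ for $k=0$. The equation $\dot p=k^2+p^2$ is solved by $-S'/S$. We therefore substitute
\begin{equation}\label{eq:sigma}
p=-\frac{S'(\sigma)}{S(\sigma)},\qquad\text{so that}\qquad k^2+p^2=S(\sigma)^{-2},\qquad\dot\sigma=S(\sigma)^2\dot p .
\end{equation}

\begin{lemma}\label{lem:reduce}
Consider a solution on $[\tau_0,\tau_1]$ that stays in a fixed compact subset of $\cD$ and is written in the coordinates $(\sigma,q)$. Let $\varrho(\tau)\ge1$ be $1$-Lipschitz. Suppose that on this interval
\[
|k|\varrho\le A,\quad |S'(\sigma)|\le A,\quad A^{-1}\varrho\le|S(\sigma)|\le A\varrho,\quad\|q\|\le A/\varrho,
\]
and that $\|q(\tau_0)\|\le A\varrho(\tau_0)^{-3}$. Then, with constants depending only on $A$ and the compact set,
\begin{align}
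\|q\|&\le C(|k|^2+\varrho^{-3}),\label{eq:r1}\\
\frac d{d\tau}\big(\sigma-\tau+a_3\log S(\sigma)\big)&=O(|k|^2\varrho+\varrho^{-2}),\label{eq:r2}\\
G(\theta,u)-\eta_c&=-\nu\frac d{d\tau}\log S(\sigma)+O(\varrho^{-2}).\label{eq:r3}
\end{align}
\end{lemma}

\begin{proof}
We have $|p|\le C/\varrho$, so the error in \eqref{eq:q} is $O(\varrho^{-2})$. Since $\varrho(\tau)\le\varrho(\tau')(1+|\tau-\tau'|)$, for $j=2,3$ we have
\[
e^{-c(\tau-\tau_0)}\varrho(\tau_0)^{-j}+\int_{\tau_0}^\tau e^{-c(\tau-\tau')}\varrho(\tau')^{-j}d\tau'\le C\varrho(\tau)^{-j}.
\]
Variation of constants in \eqref{eq:q} thus gives $\|q\|\le C\varrho^{-2}$. The error in \eqref{eq:q} is then $O(|k|^2+\varrho^{-3})$, and a second application gives \eqref{eq:r1}.

Now \eqref{eq:p} reads $\dot p=(k^2+p^2)(1+a_3p)+O(|k|^2\varrho^{-1}+\varrho^{-4})$. By \eqref{eq:sigma},
\[
\dot\sigma=1+a_3p+O(|k|^2\varrho+\varrho^{-2}),\qquad\frac d{d\tau}\log S(\sigma)=-p\dot\sigma=-p+O(\varrho^{-2}).
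\]
These two relations give \eqref{eq:r2}. Since $G(\theta,u)-\eta_c=\nu p+O(\varrho^{-2})$, the second also gives \eqref{eq:r3}.
\end{proof}

First take $\theta=\theta_c$, so that $k=0$ and $\sigma=-1/p$. By \eqref{eq:critical}, the lemma applies on $[1,\infty)$ with $\varrho(\tau)=\tau$. It gives
\begin{equation}\label{eq:crit2}
\|q(\tau)\|\le C\tau^{-3},\qquad|\sigma(\tau)-\tau|\le C\log\tau,\qquad\tau\ge2 .
\end{equation}
By \eqref{eq:r3}, $K_t(\theta_c)-t\eta_c+\nu\log\sigma(t)$ has a finite limit, and $\sigma(t)\sim t$. Hence $C_*\in(0,\infty)$ exists.

\subsubsection{Passage through the bottleneck: proof of part (i)}

Let $z\in\Omega_M$, and put
\[
k^2=z/t^2,\qquad\Lambda=t|\pi^2-z|,\qquad\varrho(\tau)=\min(\tau,\,t-\tau+\Lambda).
\]
Constants may depend on $M$. Note that $\Lambda\le Ct$, so $\Lambda\to\infty$ forces $t\to\infty$. For $\varsigma=\tau/t\in(0,1]$ we have
\[
S(\tau)=\tau\prod_{m\ge1}\Big(1-\frac{\varsigma^2z}{\pi^2m^2}\Big).
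\]
The point $\varsigma^2z$ lies in $\Omega_M$, so the product over $m\ge2$ is bounded away from $0$ and $\infty$ in modulus. Also $\pi^2-\varsigma^2z=\pi^2(1-\varsigma^2)+\varsigma^2(\pi^2-z)$, and the two summands make an angle of at most $3\pi/4$. So $|\pi^2-\varsigma^2z|\asymp1-\varsigma+\Lambda/t$. We define $\log S(\tau)$ by summing principal logarithms, and conclude that
\begin{equation}\label{eq:S}
\log S(\tau)=\log\varrho(\tau)+O(1),\qquad0<\tau\le t .
\end{equation}
The derivative $S'$ is bounded on $|\sigma|\le2t$. So there is $\delta_2\in(0,1)$ such that
\begin{equation}\label{eq:Sratio}
\Big|\frac{S(\sigma)}{S(\tau)}-1\Big|\le\frac{C|\sigma-\tau|}{\varrho(\tau)}\le\frac12\qquad\text{if }|\sigma-\tau|\le\delta_2\varrho(\tau).
\end{equation}
For such $\sigma$ we let $\log S(\sigma)-\log S(\tau)$ be the principal logarithm of the ratio.

Fix a large $\tau_0$, and then take $\Lambda$ large in terms of $\tau_0$. Then $\varrho(\tau_0)=\tau_0$, and $\varrho\ge\tau_0$ on $[\tau_0,t]$. By continuous dependence on $\theta$, the solution exists on $[0,\tau_0]$, and $u(\tau_0,\theta)\to u(\tau_0,\theta_c)$ uniformly in $z$ as $t\to\infty$. Define $\sigma(\tau_0)=k^{-1}\arctan(-k/p(\tau_0))$. It converges to the corresponding value for $\theta_c$. So \eqref{eq:crit2} gives
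\[
\|q(\tau_0)\|\le C\tau_0^{-3},\qquad|\sigma(\tau_0)-\tau_0|\le C\log\tau_0 .
\]
Here and below the constants do not depend on $\tau_0$.

Continue the solution in the coordinates $(\sigma,q)$ for as long as $\tau\le t$ and
\begin{equation}\label{eq:boot}
|\sigma-\tau|<\delta_2\varrho,\qquad\|q\|<1/\varrho .
\end{equation}
During this time, \eqref{eq:S} and \eqref{eq:Sratio} give $|S(\sigma)|\asymp\varrho$ and
\begin{equation}\label{eq:near}
\|u(\tau,\theta)-u_c\|\le C/\varrho(\tau)\le C/\tau_0 .
\end{equation}
So the solution stays in a fixed compact subset of $\cD$, and Lemma~\ref{lem:reduce} applies with $A$ independent of $\tau_0$. We have $\int_{\tau_0}^t|k|^2\varrho\,d\tau\le M$ and $\int_{\tau_0}^t\varrho^{-2}d\tau\le2/\tau_0$. Hence \eqref{eq:r1}, \eqref{eq:r2} and \eqref{eq:S} yield
\begin{equation}\label{eq:improved}
\|q\|\le C\varrho^{-2},\qquad|\sigma-\tau|\le C\log\varrho .
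\end{equation}
For large $\tau_0$ these bounds improve \eqref{eq:boot} by a factor of $2$. Therefore the solution exists on $[0,t]$, and \eqref{eq:near} and \eqref{eq:improved} hold on $[\tau_0,t]$.

By \eqref{eq:Sratio} and \eqref{eq:improved}, $\log S(\sigma(\tau))=\log S(\tau)+O(\tau_0^{-1}\log\tau_0)$ on this interval. Integrating \eqref{eq:r3}, and using \eqref{eq:near} for the term $x_0^Tu$, we get
\[
K_t(\theta)-t\eta_c+\nu\log S(t)=K_{\tau_0}(\theta)-\tau_0\eta_c+\nu\log S(\tau_0)+O(\tau_0^{-1}\log\tau_0).
\]
As $\Lambda\to\infty$, the first three terms on the right converge to $K_{\tau_0}(\theta_c)-\tau_0\eta_c+\nu\log\tau_0$, uniformly in $z$. This quantity tends to $\log C_*$ as $\tau_0\to\infty$. So the left side tends to $\log C_*$. Since $e^{-\nu\log S(t)}=t^{-\nu}\Phi(z)$, part (i) follows.

\subsubsection{Proof of parts (ii) and (iii)}

Let $\theta_0=\theta_c+z_0/(Dt^2)$. By \eqref{eq:near} with $M=M_0$,
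\begin{equation}\label{eq:middle}
\|u(\tau,\theta_0)-u_c\|\le C/t,\qquad t/4\le\tau\le3t/4 .
\end{equation}
Let $M_1t^{-2}\le|s|\le s_1$ and $h'=\theta_c-|s|$. Then $h'\le\theta_0$ if $M_1\ge M_0/D$. We have $\Re\sqrt{1\pm\ii}>1$. So for small $s_1$, \eqref{eq:fold} gives
\[
u^*(h')-\Re u^*(h'+\ii s)\ge c\sqrt{|s|}\,\mathbf 1 .
\]
Apply \eqref{eq:mono} to each $u_j(t/2,\cdot)$, and then use \eqref{eq:wbound}:
\[
u(t/2,\theta_0)-\Re u(t/2,\theta_0+\ii s)\ge u(t/2,h')-\Re u(t/2,h'+\ii s)\ge\frac{c\sqrt{M_1}-C}t\,\mathbf 1 .
\]
For large $M_1$, this and \eqref{eq:middle} imply $\Re u(t/2,\theta_0+\ii s)\le u(t/4,\theta_0)$. By \eqref{eq:dom} and comparison, $\Re u(\tau,\theta_0+\ii s)\le u(\tau-t/4,\theta_0)$ for $t/2\le\tau\le t$. For $\tau\le t/2$ we have $\Re u(\tau,\theta_0+\ii s)\le u(\tau,\theta_0)$. Since $u(\cdot,\theta_0)$ is nondecreasing,
\[
\Re u(\tau,\theta_0+\ii s)\le u(3t/4,\theta_0)\le u_c+(C/t)\mathbf 1,\qquad0\le\tau\le t .
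\]
Lemma~\ref{lem:Kprime} now gives (ii).

For (iii), fix $a\ge\sqrt D$, and put $\omega=\sqrt{D(\theta_c-h)}$ and $t=a/\omega$. Then $h$ corresponds to $z=-a^2$. As $h\uparrow\theta_c$, part (i) and \eqref{eq:fold} give
\[
K_t(h)-t\eta(h)=\log C_*+\nu\log\frac a{t\sinh a}+\nu a+o(1)=\log\big(C_*(2\omega)^\nu\big)-\nu\log(1-e^{-2a})+o(1).
\]
By (U3), the left side differs from $\Psi(h)$ by at most $Ce^{-ca}$. Letting $a\to\infty$ completes the proof of Theorem~\ref{thm:window}.

\section{Examples}\label{sec:examples}

\emph{The Hawkes process.} Take $d=n=1$, $Z_1=1$, $\alpha=\lambda=0$, $\kappa=1$ and $0<\gamma<\beta$. Then $V$ is the Hawkes process with kernel $\gamma e^{-\beta t}$, and $F(\theta,u)=-\beta u+e^{\theta+\gamma u}-1$. Solving $F=\partial_uF=0$ gives
\[
\theta_c=\frac\gamma\beta-1-\log\frac\gamma\beta,\qquad\eta_c=b\Big(\frac1\gamma-\frac1\beta\Big),\qquad D=\frac{\beta^2}2,\qquad\nu=\frac{2b}{\beta\gamma}.
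\]
For integers $x$ with $x/t^{3/2}\to\infty$ and $x/t^3\to0$, Theorem~\ref{thm:cross} yields
\[
\PP(V(t)\ge x)\sim\frac{2C_*\,e^{t\eta_c-\theta_cx}}{\beta^2(1-e^{-\theta_c})\,t^{\nu+2}}\,f_\nu\Big(\frac{2x}{\beta^2t^2}\Big).
\]
When $\nu=1$, termwise inversion of $\Phi(-s)=2\sqrt s\sum_{m\ge0}e^{-(2m+1)\sqrt s}$ gives
\[
\Theta_1(y)=\sum_{m\ge0}\big((2m+1)^2-2y\big)e^{-m(m+1)/y}.
\]

\emph{A Cox process.} Take $d=n=1$, $Z_1=1$, $\gamma=\lambda=x_0=0$, $\kappa=1$ and $\alpha>0$. Lemma~\ref{lem:fold} gives $e^{\theta_c}=1+\beta^2/(2\alpha)$, $\eta_c=b\beta/\alpha$, $D=\alpha/2+\beta^2/4$ and $\nu=2b/\alpha$. Here the Riccati equation can be solved explicitly:
\[
e^{K_t(\theta)}=e^{t\eta_c}\Big(\cos kt+\frac\beta{2k}\sin kt\Big)^{-\nu},\qquad k^2=\frac\alpha2(e^\theta-e^{\theta_c}).
\]
This agrees with Theorem~\ref{thm:window}, with $C_*=(2/\beta)^\nu$.

\emph{The test cases of \cite{GZ}.} In these two three-dimensional models every event excites every coordinate, and the marks are constant or exponential. So Assumption~\ref{as:2} holds, and Theorems~\ref{thm:uniform}(2) and \ref{thm:cross} apply to both.

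\appendix

\section{Proofs of the results in Section~\ref{sec:general}}\label{app:general}

\subsection{Proof of Lemma~\ref{lem:smooth}}

In the lattice case, $\int f\,d\mu=\frac1{2\pi}\int_{-\pi/\bb}^{\pi/\bb}\tilde f\hat\mu\,ds$ and $|\tilde f|\le\|f\|_*$. In the non-lattice case take $f^\pm$ from Lemma~\ref{lem:vaaler}. The integral $\int f\,d\mu$ lies between the two numbers
\[
\int f^\pm d\mu=\frac1{2\pi}\int_{-T}^T\tilde f^\pm(s)\hat\mu(s)\,ds .
\]
Use $|\tilde f^\pm-\tilde f|\le C\|f\|_*/T$ for $|s|\le a$, and $|\tilde f^\pm|\le C\|f\|_*$ elsewhere. \qed

\subsection{Proof of Proposition~\ref{prop:decay}}

For $h\in\cH$ and $\epsilon=\epsilon(h)$ put
\[
H(\xi)=\epsilon^{-1/2}\big(\eta(h+\epsilon\xi)-\eta(h)-\eta'(h)\epsilon\xi\big),\qquad H_2=H''(0),\qquad H_3(\xi)=H(\xi)-\tfrac12H_2\xi^2 .
\]
By (U1), $c\le H_2\le C$ and $|H_3(\xi)|\le C|\xi|^3$ for $|\xi|\le\delta$. So if $\delta_1\le\delta/2$ is small, then for all $h\in\cH$,
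\begin{equation}\label{eq:H3}
|H_3(\xi)|\le H_2|\xi|^2/4,\qquad|\xi|\le2\delta_1 .
\end{equation}
Apply this at the point $h'$, with $N'=t\sqrt{\epsilon(h')}=t\sqrt{|s|/\delta_1}$. If $N'\ge1$, then (U2) and (U3) give
\[
\Re K_t(h'+\ii s)-K_t(h')\le N'\Re H(\pm\ii\delta_1)+C\le-cN'+C .
\]
If $N'<1$, the final bound holds because the left side is nonpositive. By \eqref{eq:mono} the bound passes from $h'$ to $h$. \qed

\subsection{Proof of Proposition~\ref{prop:expansion}}

Keep the notation above. Decrease $\delta_1$ so that $s_0:=\delta_1\epsilon(h_0)$ satisfies $4s_0\le h_0-\bar h$, and also $s_0\le\pi/\bb$ in the lattice case. Let $N\ge1$ and $\sigma_t=\sqrt{t\eta''(h)}$. Then
\[
\sigma_t\epsilon=\sqrt{NH_2},\qquad t\ge cN,\qquad\sigma_t\le Ct^2 .
\]
Define
\[
\mu(B)=e^{-t\eta(h)-\Psi(h)}\E\big[e^{hY_t}1_{Y_t-Rt\in B}\big],\qquad f(w)=g(w)e^{-hw}1_{w\ge0}.
\]
Then $\cE_g/\cP=\sqrt{2\pi}\,\sigma_t\int f\,d\mu$. Also $\|f\|_*\le C$ and $\tilde f(s)=\hat g(h+\ii s)$. We apply Lemma~\ref{lem:smooth} with $a=\delta_1\epsilon$.

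\emph{The main term.} By (U3), for real $\xi$ with $|\xi|\le\delta_1$,
\begin{equation}\label{eq:muhat}
\hat\mu(\epsilon\xi)=e^{NH(\ii\xi)}\,\frac{\psi(h+\ii\epsilon\xi)}{\psi(h)}\,\big(1+O(e^{-cN})\big).
\end{equation}
By (U2), the function $A(\xi)=\hat g(h+\epsilon\xi)\psi(h+\epsilon\xi)/\psi(h)$ is analytic and uniformly bounded for $|\xi|\le2\delta_1$. Substituting $s=\epsilon w/\sqrt N$ gives
\[
\frac{\sigma_t}{\sqrt{2\pi}}\int_{-a}^a\tilde f\hat\mu\,ds=\sqrt{\frac{H_2}{2\pi}}\int_{|w|\le\delta_1\sqrt N}e^{-H_2w^2/2}B_w(N^{-1/2})\,dw+O(e^{-cN}),
\]
where $B_w(\tau)=A(\ii w\tau)\exp(\tau^{-2}H_3(\ii w\tau))$. By \eqref{eq:H3}, $B_w$ is analytic and bounded by $Ce^{H_2w^2/4}$ on the disc $|\tau|\le2\delta_1/|w|$. Its $m$-th Taylor coefficient is
\[
\sum_{j=0}^m\frac{(AH_3^j)^{(m+2j)}(0)}{j!\,(m+2j)!}(\ii w)^{m+2j}.
\]
By Cauchy's estimates, this coefficient is $O(|w|^me^{H_2w^2/4})$, and the remainder after degree $2v+1$ at $\tau=N^{-1/2}$ is $O(N^{-v-1}|w|^{2v+2}e^{H_2w^2/4})$. The terms with odd $m$ integrate to zero. In the other terms, extending the integral to $\R$ costs $O(e^{-cN})$. Evaluating the Gaussian moments, we find that the main term equals $\sum_{k=0}^v\tilde c_kN^{-k}+O(N^{-v-1})$, where
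\[
\tilde c_k=\sum_{j=0}^{2k}\frac{(-1)^{k+j}(AH_3^j)^{(2k+2j)}(0)}{j!\,(k+j)!\,(2H_2)^{k+j}}=O(1).
\]
Since $H_2=\epsilon^{3/2}\eta''(h)$ and $H_3(\xi)=\epsilon^{-1/2}\eta_3(h+\epsilon\xi)$, comparison with \eqref{eq:ck} gives $\tilde c_k=\epsilon^{k/2}c_k$. Thus $\tilde c_kN^{-k}=c_kt^{-k}$.

\emph{The error terms.} By \eqref{eq:H3} and \eqref{eq:muhat}, $\hat\mu(0)\le C$ and $\sigma_t\int_{-a}^a|\hat\mu|\,ds\le C$. If $a\le|s|\le s_0$, then $|s|=\delta_1\epsilon(h')$ for some $h'\in[h_0,h]$. So Proposition~\ref{prop:decay} gives
\[
\sigma_t\int_{a\le|s|\le s_0}|\hat\mu|\,ds\le C\sqrt N\int_{\delta_1}^\infty e^{-cN\sqrt\xi}\,d\xi\le Ce^{-cN}.
\]
For $|s|\ge s_0$ we use \eqref{eq:mono} with $h'=0$, and then \eqref{eq:high}. The total error in $\cE_g/\cP$ from Lemma~\ref{lem:smooth} is therefore at most
\[
\frac CT+Ce^{-cN}+Ct^2T\exp\Big(-ct\min_{s_0\le s\le T}\Delta(s)^\chi\Big).
\]
In the lattice case the first term is absent and $T=\pi/\bb$, so the error is $O(e^{-cN})$. In the non-lattice case, letting $N\to\infty$ and then $T\to\infty$ shows that it is $o(1)$. If \eqref{eq:W} holds, take $T=t^{v+1}$. The minimum is then at least $ct^{-1/2}$, so the error is $O(t^{-v-1}+e^{-cN})=O(N^{-v-1})$. \qed

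\section{Transform formula, comparison principles and extremal majorants}

We list the known results used above. The first is Theorem 2.26 of \cite{KRM}, applied to the affine process $(X,V)$. It holds for all nonnegative $x_0$, $b$ and $\lambda$.

\begin{lemma}[Affine transform formula]\label{lem:transform}
Let $(\theta,u_0)\in\cD$. Suppose that $\dot u=F(\Re\theta,u)$, $u(0)=\Re u_0$, has a solution in $\cD$ on $[0,t]$. Then so does $\dot u=F(\theta,u)$, $u(0)=u_0$. With the latter solution,
\[
\E\big[e^{\theta V(t)+u_0^TX(t)}\big]=\exp\Big(x_0^Tu(t)+\int_0^tG(\theta,u(\tau))\,d\tau\Big),
\]
and the expectation converges absolutely.
\end{lemma}

\begin{lemma}[Comparison and Perron--Frobenius theory; see \cite{BP,Walter}]\label{lem:comparison}
\
\begin{itemize}
\item[(a)] Let $f(t,y)$ be continuous and continuously differentiable in $y$, with a Metzler Jacobian, for $y$ in a convex open set. If $\dot y\le f(t,y)$, $\dot z\ge f(t,z)$ and $y(0)\le z(0)$, then $y\le z$. The derivative of $y$ may be an upper right Dini derivative.
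\item[(b)] Let $\dot y=A(t)y+a(t)$ and $\dot z=B(t)z+\bar a(t)$ have continuous coefficients, with $A\preceq B$. If $|a_j|\le\bar a_j$ and $|y_j(0)|\le z_j(0)$ for all $j$, then $|y_j|\le z_j$ for all $j$.
\item[(c)] Let $B$ be Metzler. Then $e^{tB}\ge0$ for $t\ge0$. If $B$ is stable, then $-B^{-1}\ge0$. If $B$ is irreducible, then $e^B$ has positive entries, and $B$ has a simple real eigenvalue, the Perron eigenvalue, with positive left and right eigenvectors. All its other eigenvalues have smaller real part.
\end{itemize}
\end{lemma}

Part (b) follows by applying (a) to the vector $(|y_j|)_j$. The last result is Corollary 12 of \cite{Vaaler}. There $f$ is normalized at its jumps, which makes no difference because $f^\pm$ are continuous.

\begin{lemma}[Beurling--Selberg majorants]\label{lem:vaaler}
Let $f:\R\to\R$ be integrable, right-continuous and of bounded variation, and let $T>0$. There are continuous integrable functions $f^-\le f\le f^+$ whose Fourier transforms vanish outside $[-T,T]$ and which satisfy $\|f^\pm-f\|_{L^1}\le C\operatorname{Var}(f)/T$, with an absolute constant $C$.
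\end{lemma}

\end{document}
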